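\documentclass{amsart}
\usepackage[OT4]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Om{\Omega}
\def\C{\mathbb C^n}
\def\lmin{\lambda_{\min}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp quantitative answer to a problem of Chirka}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a subharmonic function whose complex Hessian is nonnegative outside a set of measure $m$ lies within $C\sqrt m$, in $L^1$, of functions subharmonic along any prescribed complex direction. The exponent $1/2$ is optimal in every dimension $n\geq2$. The case $m=0$ contains the solution of Chirka's problem by S.~Dinew and \.Z.~Dinew. We also extend that solution to closed currents of all bidegrees.
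\end{abstract}

\maketitle

\section*{Introduction}
Let $\Om\subseteq\C$, $n\geq 2$, be a domain and let $E\subseteq\Om$ be closed. We call $E$ \textit{removable} if every subharmonic function on $\Om$ that is plurisubharmonic on $\Om\setminus E$ is plurisubharmonic on $\Om$. Chirka \cite{Ch} proved that real hypersurfaces of class $C^1$ are removable, improving a result of Blanchet \cite{B}. He conjectured the same for sets of locally finite $(2n-1)$-dimensional Hausdorff measure. Adapting a method of Caffarelli, Li, and Nirenberg \cite{CLN}, S.~Dinew and \.Z.~Dinew obtained more:

\begin{theorem}[\cite{DD}]\label{DD}
Closed sets of Lebesgue measure zero are removable.
\end{theorem}

In \cite[Theorem 3.1]{DD2} they showed that the critical set of the function may be added to the null set. Both results are qualitative. Sets of arbitrarily small positive measure can fail to be removable, so one may ask how large the failure can be in terms of the measure $|E|$. In this note we find its exact order.

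We need no assumption on the exceptional set. Write $f_\delta=f*\rho_\delta$, where $\rho\geq0$ is a fixed smooth radial kernel of integral one supported in the unit ball. Let $\lmin(\varphi)$ be the least eigenvalue of the complex Hessian of $\varphi$. To a subharmonic function $u\not\equiv-\infty$ we attach the Borel set
$$E(u):=\Big\{z\in\Om:\ \liminf_{\delta\to0}\lmin(u_\delta)(z)<0\Big\}.$$
If $u$ is plurisubharmonic off a closed set $E$, then $E(u)\subseteq E$. For a ball $B$ and a unit vector $T\in\C$, let $\mathcal S_T(B)$ be the class of continuous functions on $B$ that are subharmonic on every complex line parallel to $T$.

\begin{theorem}[Main Result]\label{main}
Let $B\Subset\Om$ be a ball. There is a constant $C=C(\Om,B)$ such that for every subharmonic $u\in L^1(\Om)$ and every unit vector $T$,
\begin{equation}\label{est}
\inf_{v\in\mathcal S_T(B)}\Vert u-v\Vert_{L^1(B)}\leq C\,\Vert u\Vert_{L^1(\Om)}\,|E(u)|^{1/2}.
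\end{equation}
In particular, for every nonnegative $\phi\in C_c^\infty(B)$,
\begin{equation}\label{weak}
\int u\sum_{j,k=1}^n\frac{\partial^2\phi}{\partial z_j\partial\bar z_k}T_j\bar T_k\,dV\geq-C\,\Vert\phi\Vert_{C^2}\Vert u\Vert_{L^1(\Om)}\,|E(u)|^{1/2}.
\end{equation}
For no $n\geq2$ can $|E(u)|^{1/2}$ be replaced by $o(|E(u)|^{1/2})$ in either inequality.
\end{theorem}

Inequality \eqref{weak} follows from \eqref{est} because the integral is nonnegative when $u$ is replaced by $v\in\mathcal S_T(B)$. It shows that a subharmonic $u$ is plurisubharmonic exactly when $|E(u)|=0$, which contains Theorem \ref{DD}. A single approximant can serve all directions, at the price of a smaller exponent:

\begin{corollary}\label{cor}
For $u$ and $B$ as above there is a plurisubharmonic function $v$ on $B$ with $\Vert u-v\Vert_{L^1(B)}\leq C\Vert u\Vert_{L^1(\Om)}|E(u)|^{1/(n+4)}$.
\end{corollary}

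We do not know the best exponent in Corollary \ref{cor}. By our example it is at most $1/2$.

As in \cite{CLN,DD}, we use the Alexandrov--Bakelman--Pucci estimate. That estimate sees the exceptional set through $|E|^{1/2n}$. The exponent $1/2$ comes from a barrier, found by minimizing a quadratic functional, whose integral is linear in $|E|$.

Our second result extends Theorem \ref{DD} to currents. Let $\beta=i\partial\bar\partial\Vert z\Vert^2$ and let $\Lambda$ be the adjoint of multiplication by $\beta$. Positivity may be read throughout in the weak sense or throughout in the strong sense.

\begin{theorem}\label{currents}
Let $1\leq p\leq n$ and let $\Theta$ be a real closed $(p,p)$-current on $\Om$, of any order, with $\Lambda\Theta\geq0$. If $\Theta\geq0$ outside a closed set of Lebesgue measure zero, then $\Theta\geq0$ on $\Om$.
\end{theorem}

For $\Theta=i\partial\bar\partial u$ the condition $\Lambda\Theta\geq0$ says that $u$ is subharmonic. For $2\leq p\leq n-1$ it cannot be weakened to positivity of the trace measure (Remark \ref{trace}). The proof rests on a theorem of De Philippis and Rindler \cite{DPR}.

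\section{Proof of the main result}
Put $d=2n$, and let $\Delta_1$ be the Laplacian in the variable $z_1$. We normalize $\Vert u\Vert_{L^1(\Om)}=1$ and write $E=E(u)$. Fix concentric balls $B\Subset B'\Subset B''\Subset\Om$ and $r_0\in(0,1)$ with $5r_0<\dist(B'',\partial\Om)$. Constants $C$ depend only on $n$, $r_0$ and the three radii. Since $\rho$ is radial, a unitary change of variables lets us take $T=(1,0,\dots,0)$.

The first lemma is a quantitative version of the argument in \cite{CLN,DD}.

\begin{lemma}\label{abp}
Let $G\Subset\Om$ be open and let $\varphi$ be of class $C^2$ near $\overline G$. If $\lmin(\varphi)\leq0$ in $G$ and $u\leq\varphi$ on $\partial G$, then
$$\sup_G(u-\varphi)\leq C\diam(G)\,\Vert(\Delta\varphi)^+\Vert_{L^d(G\cap E)}.$$
\end{lemma}

\begin{proof}
Adding $\eta(R^2-\Vert z\Vert^2)$ to $\varphi$, with $R$ large and $\eta\searrow0$, we may assume that $\lmin(\varphi)<0$ in $G$. Let $f_k=u_{1/k}-\varphi$, and let $\Gamma_k\subseteq G$ be the set where the real Hessian $D^2f_k$ is nonpositive. The classical estimate \cite[Lemma 9.2]{GT} gives
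$$\sup_G f_k\leq\max_{\partial G}f_k+C\diam(G)\Big(\int_{\Gamma_k}|\det D^2f_k|\Big)^{1/d}.$$
On $\Gamma_k$ we have $|\det D^2f_k|^{1/d}\leq-\Delta f_k\leq\Delta\varphi$, because $u_{1/k}$ is subharmonic. On $\Gamma_k$ we also have $\lmin(u_{1/k})\leq\lmin(\varphi)<0$, so a point lying in infinitely many $\Gamma_k$ belongs to $E$. Finally $f_k\searrow u-\varphi$, whence $\lim_k\max_{\partial G}f_k\leq0$. The reverse Fatou lemma concludes the proof.
\end{proof}

Next we construct the barrier. The inequality $q(X)\geq\int X^2$ used below is of the Miranda--Talenti type.

\begin{lemma}\label{barrier}
Let $Q\subset\C$ be an open cube of side $\ell$, with edges parallel to the real coordinate axes, and let $F\subseteq Q$ be measurable. There is a nonnegative $w\in L^2(Q)$ such that, in the sense of distributions,
$$\Delta_1w\leq0,\qquad \Delta w\leq1-2\chi_F,$$
and $\int_Qw\leq C\ell^2|F|$.
\end{lemma}

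\begin{proof}
Let $(e_k)$ be the orthonormal basis of $L^2(Q)$ formed by the products of sines vanishing on $\partial Q$. Then $-\Delta_1e_k=a_ke_k$ and $-\Delta e_k=b_ke_k$, where $b_k\geq a_k\geq2\pi^2/\ell^2$. The real functions $X=\sum X_ke_k$ with
$$q(X):=\sum_k\frac{b_k}{a_k}X_k^2<\infty$$
form a Hilbert space containing $C_c^\infty(Q)$, and $q(X)\geq\int X^2$. Let $X$ minimize
$$J(X):=\frac12q(X)+\int_Q(1-2\chi_F)X$$
over the closed convex cone $\{X\geq0\}$. From $J(X)\leq J(0)=0$ we get
$$\int_QX\leq\int_F\Big(2X-\frac{X^2}2\Big)\leq2|F|.$$

Put $w=\sum(X_k/a_k)e_k$. On almost every slice in the $z_1$ direction, $w$ is the Green potential of $X$ in a square of side $\ell$. Hence $w\geq0$, $\Delta_1w=-X\leq0$ and $\int w\leq C\ell^2\int X$. If $0\leq\psi\in C_c^\infty(Q)$, then $J(X+t\psi)\geq J(X)$ for $t\geq0$. Differentiating at $t=0$ gives
$$0\leq\sum_k\frac{b_k}{a_k}X_k\psi_k+\int_Q(1-2\chi_F)\psi=-\int_Qw\,\Delta\psi+\int_Q(1-2\chi_F)\psi.$$
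This is the remaining inequality.
\end{proof}

We also need a smooth majorant of $u$ with controlled second derivatives. A plain mollification will not do, since $u$ may have Newtonian poles. We first show that $u$ has bounded mean oscillation at the scales where $E$ is sparse. Call a ball $B(y,t)$ \textit{heavy} if $|E\cap B(y,t)|>t^{d+1}$.

\begin{lemma}\label{osc}
Let $z\in\overline{B''}$ and $0<t\leq r_0$. If no ball $B(z,\tau)$ with $t\leq\tau\leq r_0$ is heavy, then $\int_{B(z,t)}|u-c|\leq Ct^d$ for some $c\in\mathbb R$.
\end{lemma}

\begin{proof}
We use an approximate form of Hadamard's three circles theorem. Let $t_k=2^{2-k}r_0$ for $k\geq0$, let $S_k$ be the maximum of $u$ on $\overline{B(z,t_k)}$, and put $\alpha_k=S_{k-1}-S_k\geq0$. The sub-mean value inequality gives $S_0\leq C$, and $S_k$ is at least the mean of $u$ over $B(z,t_k)$. So $\alpha_k\leq Ct_k^{-d}$.

Suppose $t\leq t_{k-1}\leq r_0$. Let $\varphi$ be the affine function of $\log\Vert\cdot-z\Vert$ equal to $S_{k\pm1}$ on the spheres of radii $t_{k\pm1}$. Between these spheres $\lmin(\varphi)=0$ and $\Delta\varphi\leq C(\alpha_k+\alpha_{k+1})t_k^{-2}$. We apply Lemma \ref{abp} in this annulus and evaluate at a point of the sphere of radius $t_k$ where $u=S_k$. As $B(z,t_{k-1})$ is not heavy, we obtain
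$$\frac{\alpha_{k+1}-\alpha_k}2=S_k-\frac{S_{k-1}+S_{k+1}}2\leq C(\alpha_k+\alpha_{k+1})\,t_k^{1/d}.$$
Once $k$ exceeds a constant, this gives $\alpha_{k+1}\leq(1+Ct_k^{1/d})\alpha_k$. Since $\sum t_k^{1/d}<\infty$, we conclude that $\alpha_k\leq C$ whenever $t_k\geq t$.

Choose $m\geq2$ with $t_{m+1}<t\leq t_m$, and $y\in\overline{B(z,t_m)}$ with $u(y)=S_m$. Then $B(z,t)\subseteq B(y,2t_m)\subseteq B(z,t_{m-2})$. On $B(y,2t_m)$ the function $S_{m-2}-u$ is nonnegative, and its mean is at most $S_{m-2}-u(y)=\alpha_{m-1}+\alpha_m\leq C$. So $c=S_{m-2}$ works.
\end{proof}

\begin{lemma}\label{major}
There is a constant $s_0>0$ with the following property. If $0<s\leq s_0$ and $|E|\leq s^4$, then there is $g\in C_c^\infty(\C)$ with
$$g\geq u\ \text{ on }B',\qquad\Vert g\Vert_{C^2}\leq Cs^{-2},\qquad\int_{B'}(g-u)\leq Cs^2.$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the family of heavy balls of radius at least $s$, and set
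$$R(z):=\max\Big\{s,\ \sup_{B(y,t)\in\mathcal H}\Big(t-\frac{\Vert z-y\Vert}{10}\Big)\Big\}.$$
This function is $\frac1{10}$-Lipschitz. Heavy balls have radius below $s^{4/(d+1)}$, so $R\leq r_0/2$ if $s_0$ is small. No ball $B(z,\tau)$ with $\tau>R(z)$ is heavy. By Lemma \ref{osc}, for each $z\in\overline{B''}$ there is $c_z$ with
\begin{equation}\label{bmo}
\int_{B(z,2R(z))}|u-c_z|\leq CR(z)^d.
\end{equation}

Take a maximal family of points $z_i\in\overline{B''}$ such that the balls $B(z_i,R_i/10)$ are disjoint, where $R_i=R(z_i)$. The balls $B(z_i,R_i/2)$ cover $B''$. On $B_i:=B(z_i,R_i)$ we have $0.9R_i\leq R\leq1.1R_i$, so the $B_i$ have bounded overlap. Hence there is a smooth partition of unity $(\theta_i)$ on $B''$, subordinate to $(B_i)$, with $|D^j\theta_i|\leq CR_i^{-j}$ for $j\leq2$. On $B''$ define
$$\tilde g:=\sum_i\theta_i\,u_{R_i}\geq u.$$
If $z\in B''\cap B_i$, then \eqref{bmo} gives $|D^j(u_{R_i}-c_z)(z)|\leq CR(z)^{-j}$ for $j\leq2$. Writing $\tilde g-c_z=\sum\theta_i(u_{R_i}-c_z)$, we get $|D\tilde g|\leq Cs^{-1}$ and $|D^2\tilde g|\leq Cs^{-2}$.

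Next,
$$\int_{B''}(\tilde g-u)\leq\int_{B''}(u_s-u)+\sum_{R_i>s}\int_{B_i}(u_{R_i}-u).$$
The function $u_s-u$ is the convolution of $\Delta u$ with a nonnegative kernel supported in $\overline{B(0,s)}$, whose integral is a constant times $s^2$. The mass of $\Delta u$ within distance $r_0$ of $B''$ is at most $C$. Therefore
\begin{equation}\label{moll}
\int_{B''}(u_s-u)\leq Cs^2.
\end{equation}
By \eqref{bmo} the $i$-th term of the sum is at most $C|B_i|$. If $R_i>s$, some $B(y,t)\in\mathcal H$ satisfies $t-\Vert z_i-y\Vert/10>R_i/2$, and then $B_i\subseteq B(y,12t)$. By Vitali's covering lemma there are disjoint balls $B(y_j,\tau_j)\in\mathcal H$ such that the balls $B(y_j,27\tau_j)$ cover all these $B_i$. Bounded overlap now gives
$$\sum_{R_i>s}|B_i|\leq C\sum_j\tau_j^d\leq\frac Cs\sum_j\tau_j^{d+1}\leq\frac{C|E|}s\leq Cs^3.$$
Thus $\int_{B''}(\tilde g-u)\leq Cs^2$. In particular $\Vert\tilde g\Vert_{L^1(B'')}\leq C$, and the gradient bound yields $|\tilde g|\leq Cs^{-1}$. It remains to multiply $\tilde g$ by a fixed cutoff supported in $B''$ and equal to $1$ on $B'$.
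\end{proof}

\begin{proof}[Proof of \eqref{est}]
If $|E|>s_0^4$ we take $v=0$. Otherwise let $0<s\leq s_0$ satisfy $|E|\leq s^4$. Let $g$ be given by Lemma \ref{major}, and let $M=Cs^{-2}$ bound $g$ and its first two derivatives. Fix a smooth convex function $\sigma\geq0$ on $\C$, with bounded first and second derivatives, such that $\sigma=0$ on $B$ and $\sigma\geq2$ outside $B'$. Put $h=g+M\sigma$. On each complex line parallel to $T$, let $v$ be the largest subharmonic minorant of $h$.

The convex function $M(\sigma-1)$ is a minorant of $h$, so
\begin{equation}\label{out}
v\geq M\geq g\quad\text{outside }B'.
\end{equation}
The regularity of $v$ follows from a translation argument, as in \cite{BT}. For $y\in\C$ the functions
$$v(\cdot+y)-CM\Vert y\Vert\quad\text{and}\quad\tfrac12\big(v(\cdot+y)+v(\cdot-y)\big)-CM\Vert y\Vert^2$$
are minorants of $h$, subharmonic along $T$. So both are at most $v$. It follows that $v$ is Lipschitz, so that $v\in\mathcal S_T(B)$, and that $\Delta v_\delta\leq A:=CM$ for all $\delta$. Poisson modification on small discs shows that $\Delta_1v=0$ on the open set $\{v<h\}$.

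Fix a cube $Q\Supset B'$ of side at most $C$, and let $w$ be the barrier of Lemma \ref{barrier} for $F=E\cap Q$. We claim that
\begin{equation}\label{claim}
u\leq v+Aw\quad\text{almost everywhere in }B'.
\end{equation}
Let $\eta>0$ and $G=\{v<g-\eta\}$. By \eqref{out}, $\overline G$ is a compact subset of $B'\cap\{v<h\}$. For small $\delta$ the smooth function $\varphi=v_\delta+Aw_\delta+2\eta$ therefore satisfies, on $\overline G$,
$$\Delta_1\varphi\leq0,\qquad\Delta\varphi\leq2A\big(1-(\chi_F)_\delta\big),\qquad\varphi\geq v+\eta.$$
The first inequality gives $\lmin(\varphi)\leq0$. The third gives $\varphi\geq g\geq u$ on $\partial G$. By Lemma \ref{abp},
$$\sup_G(u-\varphi)\leq CA\,\Vert1-(\chi_F)_\delta\Vert_{L^d(F)},$$
and the right side tends to $0$ with $\delta$. Hence $u\leq v+Aw+2\eta$ almost everywhere in $G$. On $B'\setminus G$ we have $u\leq g\leq v+\eta$. Letting $\eta\searrow0$ proves \eqref{claim}.

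On $B$ we also have $v\leq h=g$. So $|u-v|\leq Aw+(g-u)$ almost everywhere in $B$, and
$$\Vert u-v\Vert_{L^1(B)}\leq Cs^{-2}|E|+Cs^2.$$
We take $s=|E|^{1/4}$ if $|E|>0$, and let $s\searrow0$ if $|E|=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $t=|E|^{1/(2n+8)}$. If $t=0$ we take $v=u$, and if $3t>r_0$ we take $v=0$. In the remaining case no ball of radius at least $t$ is heavy. By Lemma \ref{osc}, for each $z\in B$ there is $c$ such that $\tilde u(y)=u(z+ty)-c$ has norm at most $C$ in $L^1(B(0,3))$. Moreover $|E(\tilde u)|\leq t^{-2n}|E|=t^8$. We apply \eqref{weak} to $\tilde u$ on $B(0,2)\Subset B(0,3)$, with $\phi=\rho$ and arbitrary $T$. This gives $\lmin(u_t)(z)\geq-Ct^{-2}t^4=-Ct^2$. So $v=u_t+Ct^2\Vert\cdot-z_0\Vert^2$, where $z_0$ is the center of $B$, is plurisubharmonic on $B$. By \eqref{moll} with $t$ in place of $s$, we have $\Vert u-v\Vert_{L^1(B)}\leq Ct^2$.
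\end{proof}

\section{Sharpness}
We now prove the last assertion of Theorem \ref{main}. Let $\Om$ be bounded and let $B$ be centered at the origin. Write $z_1=x+iy$. For $0<\varepsilon<1$ put
$$f(x):=\begin{cases}-x^2/(2\varepsilon)&\text{ if }|x|\leq\varepsilon;\\ \varepsilon/2-|x|&\text{ if }|x|>\varepsilon,\end{cases}\qquad
\Psi(t):=\begin{cases}(t-1)/2&\text{ if }0\leq t\leq1;\\ (\log t)/2&\text{ if }t>1,\end{cases}$$
and define
$$u(z):=\tfrac12\log\varepsilon+f(x)+\Psi(t),\qquad t:=\frac{|z_2|^2e^{-2f(x)}}{\varepsilon}.$$
This function is locally of class $C^{1,1}$, and it equals $\log|z_2|$ where $t\geq1$. Since $\log|z_2|\leq u\leq\log^+|z_2|$, its norm in $L^1(\Om)$ is bounded independently of $\varepsilon$.

Almost everywhere on $\{t<1\}$ we have
$$u_{xx}=(1-t)f''+2t(f')^2\geq-\frac1\varepsilon,$$
while the Laplacian of $u$ in $z_2$ equals $2e^{-2f}/\varepsilon\geq2/\varepsilon$. So $u$ is subharmonic.

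Where $|x|>\varepsilon$, the function $f$ is pluriharmonic and $\log t$ is plurisubharmonic. As $s\mapsto\Psi(e^s)$ is convex and increasing, $u$ is plurisubharmonic there. Where $|z_2|^2>\varepsilon$ we have $u=\log|z_2|$. Thus $u$ is plurisubharmonic outside the closed set
$$E_\varepsilon:=\{z\in\Om:\ |x|\leq\varepsilon,\ |z_2|^2\leq\varepsilon\},\qquad|E_\varepsilon|\leq C\varepsilon^2.$$

Integrating in $z_2$ with respect to area, we find
$$\int_{\mathbb C}u_{xx}=\pi\varepsilon e^{2f}\int_0^1\big((1-t)f''+2t(f')^2\big)\,dt=\frac{\pi\varepsilon}4\big(e^{2f}\big)''.$$
Fix $\phi=a(x)\,b(y,z_2,\dots,z_n)\in C_c^\infty(B)$ such that $0\leq a\leq1=a(0)$, $b\geq0$, $b(0)>0$, and $b$ is independent of $z_2$ for small $|z_2|$. For small $\varepsilon$, and with $c>0$ independent of $\varepsilon$,
$$\int u\,\Delta_1\phi\,dV=c\,\varepsilon\int_{\mathbb R}a''e^{2f}\,dx.$$
As $\varepsilon\searrow0$ the last integral tends to
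$$\int_{\mathbb R}a''e^{-2|x|}\,dx=4\int_{\mathbb R}a\,e^{-2|x|}\,dx-4<0.$$
Hence $\int u\,\Delta_1\phi\,dV\leq-c'\varepsilon\leq-c''|E_\varepsilon|^{1/2}$ with $c',c''>0$. This shows that \eqref{weak}, and therefore \eqref{est}, is sharp. The proof of Theorem \ref{main} is complete.

The next two remarks show that, once $|E|>0$, the measure of $E$ does not decide whether it is removable.

\begin{remark}
The converse of Theorem \ref{DD} is false: every compact $K\subset\Om$ has removable compact subsets of measure arbitrarily close to $|K|$. Take a dense sequence of unit vectors $\nu_j$. For each $j$ and each $r\in\mathbb Q$, delete from $K$ a very thin open slab around the hyperplane $\operatorname{Re}\langle z,\nu_j\rangle=r$. Let $u$ be subharmonic, and plurisubharmonic off the remaining set. Let $0\leq\phi\in C_c^\infty(\Om)$, and let $T$ satisfy $\langle T,\nu_j\rangle=0$. Denote by $\Phi(r)$ the integral of the integrand in \eqref{weak} over the hyperplane $\operatorname{Re}\langle z,\nu_j\rangle=r$. Since $u\in W^{1,1}_{loc}$, the function $\Phi$ has a continuous representative. It is nonnegative on a dense open set, hence everywhere. So the integral in \eqref{weak} is nonnegative for a dense set of directions $T$, and $u$ is plurisubharmonic.
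\end{remark}

\begin{remark}
A product $A_1\times\dots\times A_n\subset\Om$ of compact planar sets of positive area is never removable, even if it is totally disconnected. For convex functions in the plane a similar fact is due to Pokorn\'y and Rmoutil \cite{PR}. The Hermitian form
$$H(z)=\Vert z\Vert^2-\frac{n+1}{n^2}|z_1+\dots+z_n|^2$$
has positive trace and a negative eigenvalue, and it is positive definite on each coordinate hyperplane. So for large $L$ all the forms $H+L|z_j|^2$ are positive definite. Choose subharmonic $f_j$ on $\mathbb C$ with $\Delta f_j=4\chi_{\mathbb C\setminus A_j}$. Then $H+L\sum f_j(z_j)$ is subharmonic, and it is plurisubharmonic off the product. Almost everywhere on the product its complex Hessian is that of $H$.
\end{remark}

\section{Currents of higher bidegree}
\begin{proof}[Proof of Theorem \ref{currents}]
Let $E$ be the closed null set and let $B\Subset\Om$ be a ball. We first show that $\Theta$ has measure coefficients in $B$.

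Since $\partial\Theta=\bar\partial\Theta=0$, the K\"ahler identities give $\Delta\Theta=c\,i\partial\bar\partial\Lambda\Theta$ for a constant $c$. Let $\mu$ be the product of $\Lambda\Theta$ with a cutoff equal to $1$ near $\overline B$. Its coefficients are finite measures. Put $P\mu=c\,i\partial\bar\partial(N*\mu)$, where $N$ is the Newtonian kernel with $\Delta N=\delta_0$. Then $\Theta-P\mu$ is harmonic near $\overline B$. The operator $P$ is bounded on $L^2$. Moreover $(P\mu)_\delta=K_\delta*\mu$ for smooth kernels satisfying $|\nabla K_\delta(z)|\leq C\Vert z\Vert^{-d-1}$ uniformly in $\delta$.

Off $E$ the coefficients of $\Theta$ are measures dominated by a multiple of the trace of $\Theta$. That trace is a constant multiple of the trace of $\Lambda\Theta$, which is finite on $B$. As $|E|=0$, the forms $(P\mu)_\delta$ converge almost everywhere in $B$ to some $F\in L^1(B)$.

Take the Calder\'on--Zygmund decomposition $\mu=g+\sum b_j$ at height $\kappa$ (see \cite[Chapter II]{St}), with $Q_j$ the maximal dyadic cubes such that $|\mu|(Q_j)>\kappa|Q_j|$. Thus $|g|\leq C\kappa$ and $\Vert g\Vert_{L^1}\leq\Vert\mu\Vert$. Each $b_j$ is carried by $Q_j$ and has integral zero, and $\sum\Vert b_j\Vert\leq2\Vert\mu\Vert$. The union $W$ of the cubes $Q_j$, each dilated by the factor $2\sqrt d$, satisfies $|W|\leq C\Vert\mu\Vert/\kappa$. The $L^2$ bound and the kernel bound give, respectively,
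$$\int_W|Pg|\leq C|W|^{1/2}\Vert g\Vert_{L^2}\leq C\Vert\mu\Vert,\qquad\int_{\C\setminus W}\big|(P\mu)_\delta-(Pg)_\delta\big|\leq C\Vert\mu\Vert.$$
By Fatou's lemma, $\Vert Pg\Vert_{L^1(B)}\leq\Vert F\Vert_{L^1(B)}+C\Vert\mu\Vert$ for every $\kappa$. As $\kappa\to\infty$ the diameters of the cubes tend to zero uniformly. So $g\to\mu$ weakly, and $Pg\to P\mu$ as distributions. Hence $P\mu$, and with it $\Theta$, has measure coefficients in $B$.

Write $\Theta=\tau|\Theta|$ with $|\tau|=1$. The form $\tau$ is positive $|\Theta|$-almost everywhere off $E$, and the restriction of $|\Theta|$ to $E$ is singular. By \cite[Theorem 1.1]{DPR}, if a vector measure is annihilated by a homogeneous constant coefficient operator, then at almost every point for its singular part the polar vector is annihilated by the symbol at some nonzero real covector. We apply this to the exterior derivative. At $|\Theta|$-almost every point of $E$ we obtain a $(1,0)$-covector $\alpha\neq0$ with $(\alpha+\bar\alpha)\wedge\tau=0$.

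Comparing types gives $\alpha\wedge\tau=\bar\alpha\wedge\tau=0$. After scaling and a unitary change of variables, $\alpha=dz_1$ and $\tau=i\,dz_1\wedge d\bar z_1\wedge\gamma$, where $\gamma$ involves neither $dz_1$ nor $d\bar z_1$. Normalizing $\Lambda$ by $\Lambda(i\,dz_1\wedge d\bar z_1)=1$, we have $\Lambda\tau=\gamma+i\,dz_1\wedge d\bar z_1\wedge\Lambda\gamma$. Therefore
$$\tau=i\,dz_1\wedge d\bar z_1\wedge\Lambda\tau.$$
By hypothesis $\Lambda\tau\geq0$ at $|\Theta|$-almost every point, so $\tau\geq0$ almost everywhere on $E$ as well.
\end{proof}

\begin{remark}\label{trace}
Let $2\leq p\leq n-1$. There is a nonzero constant real $(p-1,p-1)$-form $\gamma$ in $z_2,\dots,z_n$ with zero trace. The current $\delta_0(\operatorname{Re}z_1)\,i\,dz_1\wedge d\bar z_1\wedge\gamma$ is closed, vanishes off a real hyperplane, and has zero trace measure. It is nonzero, so it is not positive. Thus in these bidegrees a positive trace measure does not suffice even for a hyperplane.
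\end{remark}

\begin{thebibliography}{CLN}

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \textit{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[B]{B} P. Blanchet, \textit{On removable singularities of subharmonic and plurisubharmonic functions}, Complex Variables Theory Appl. \textbf{26} (1995), 311--322.

\bibitem[CLN]{CLN} L. Caffarelli, Y. Y. Li, and L. Nirenberg, \textit{Some remarks on singular solutions of nonlinear elliptic equations III: viscosity solutions including parabolic operators}, Comm. Pure Appl. Math. \textbf{66} (2013), 109--143.

\bibitem[Ch]{Ch} E. M. Chirka, \textit{On the removal of subharmonic singularities of plurisubharmonic functions}, Ann. Polon. Math. \textbf{80} (2003), 113--116.

\bibitem[DPR]{DPR} G. De Philippis and F. Rindler, \textit{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

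\bibitem[DD1]{DD} S. Dinew and \.Z. Dinew, \textit{On a problem of Chirka}, arXiv:2102.01591.

\bibitem[DD2]{DD2} S. Dinew and \.Z. Dinew, \textit{Rad\'o-type theorem for subharmonic and plurisubharmonic functions}, arXiv:2109.10842.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[PR]{PR} D. Pokorn\'y and M. Rmoutil, \textit{On removable sets for convex functions}, J. Math. Anal. Appl. \textbf{415} (2014), 803--815.

\bibitem[St]{St} E. M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
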